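\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Breakdown of the Effective Subspace for Mixed State Transfer Induced by Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of $m$ non-selective projective measurements can steer a quantum system toward a target state. For pure states, optimal control needs only the span of the initial and target states, and the same reduction was conjectured for mixed states. It is proved here that this conjecture is false. For every $L$ there is a pair of mixed states for which each of $L$ additional empty levels raises the optimal overlap by an amount of order $1/m$, for all large $m$. We also find conditions under which the reduction survives. It is exact for all mixed states when $m=1$. For states with matching eigenvalue multiplicities, the $1/m$ loss is a squared geodesic distance, and the number of empty levels that can lower it is at most the dimension of the intersection of the two supports.
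\end{abstract}

\maketitle

\section{introduction}

Quantum control asks how a system can be brought from a given state to a desired one. External fields are the usual tool. A measurement, however, also changes the state on which it is performed, and this back-action can do the steering even if the outcome is never read.

Frequent measurements of a fixed observable freeze a system~\cite{Misra}, while those of a slowly changing observable drag it along~\cite{Aharonov,Roy}. Pechen, Il'in, Shuang and Rabitz found the best sequence of any finite length for a two-level system~\cite{Pechen}; see also~\cite{Shuang}. For $N$ levels, a necessary condition in the form of a chain of commutator equalities was derived in~\cite{Wang2011}, and several cases with one measurement were solved there. Later work optimized the schedule of the dragging~\cite{Lewalle,Zhang}. It is also known that the loss in slow dephasing or dissipative driving of a pure state is governed by the length of the path~\cite{Boixo,Avron,Venkataraman}.

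Wang, Gao, Tang and Shuang~\cite{Source} reduced the $N$-level problem for two pure states to the effective subspace spanned by these states. On the basis of numerical calculations they conjectured the same reduction for mixed states. To our knowledge this question has remained open, and in this paper we answer it in the negative. Levels occupied by neither state can strictly improve the optimal transfer, and no fixed number of such levels suffices for all states. We also prove the reduction for arbitrary mixed states with one measurement, and obtain a corrected form of it for many measurements. The latter problem becomes one of whether extra dimensions shorten a geodesic. A question of this kind was raised for ancillas in Nielsen's geometry of quantum circuits~\cite{Nielsen}, with different metrics.

The paper is arranged as follows. Sec.~II fixes the notation and describes optimal sequences of many measurements by geodesics. Sec.~III treats the cases in which an effective subspace exists. The main result, Theorem~3, is proved in Sec.~IV, and Sec.~V contains the discussion and conclusion.

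\section{geodesic condition for optimal state transfer}

A non-selective measurement in an orthonormal basis $\{|u_i\rangle\}$ of an $N$-dimensional space $\mathcal H$ acts as $\mathcal M\rho=\sum_i|u_i\rangle\langle u_i|\rho|u_i\rangle\langle u_i|$. Degenerate observables give nothing more, because each eigenspace can be refined by an eigenbasis of the corresponding block of the current state. For an initial state $\rho$ and a target state $\theta$, the optimal objective is
\begin{equation}
J_m(\mathcal H)=\max_{\mathcal M_1,\dots,\mathcal M_m}\Tr\bigl(\theta\,\mathcal M_m\cdots\mathcal M_1\rho\bigr).
\end{equation}
It is homogeneous in each state, so we work with positive semidefinite matrices and may normalize them at the end.

Let $S=\supp\rho+\supp\theta$. Directions orthogonal to $S$ are called empty levels. Adding them cannot decrease $J_m$, since every basis can be extended. The conjecture of~\cite{Source}, in its weakest form, is
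\begin{equation}
J_m(\mathcal H)=J_m(S)\qquad\text{for all }\mathcal H\supseteq S.\label{conj}
\end{equation}
Below, $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert--Schmidt norms, $\langle A,B\rangle=\operatorname{Re}\Tr A^\dagger B$, and a subspace is identified with its projector. All paths have square-integrable velocity.

Fix numbers $\lambda_1>\dots>\lambda_s=0$ and $\mu_1>\dots>\mu_s=0$, and ranks $r_1,\dots,r_s$ with sum $N$, where $r_s=0$ is allowed. A flag $x$ is a decomposition of the identity into orthogonal projectors $P_1,\dots,P_s$ of these ranks. Put
\[
\rho_x=\sum_a\lambda_aP_a,\qquad\theta_x=\sum_a\mu_aP_a,\qquad J_\infty=\sum_ar_a\lambda_a\mu_a .
\]
We call $(\rho,\theta)$ matched if, for some such data, $\rho=\rho_x$ and $\theta=\theta_y$ for two flags $x,y$. For example, any two states of equal rank with simple nonzero eigenvalues are matched. Adding empty levels only enlarges $r_s$, and does not change $J_\infty$.

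Every path of flags can be written as $P_a(t)=U(t)P_a(0)U(t)^\dagger$, where $U(0)=I$ and the diagonal blocks $X_{aa}$ of $X=U^\dagger\dot U$ vanish. We use the Riemannian metric
\begin{equation}
|\dot x|^2=\tfrac12\Tr(\dot\rho_x\dot\theta_x)=\sum_{a<b}c_{ab}\|X_{ab}\|_2^2,\qquad c_{ab}=(\lambda_a-\lambda_b)(\mu_a-\mu_b).\label{metric}
\end{equation}
Let $D(\mathcal H)$ be the distance between the flags of $\rho$ and $\theta$. Its square is the least energy $\mathcal E=\int_0^1|\dot x|^2dt$ of a path joining them. The first lemma is a mixed-state counterpart of the relations between loss and length in~\cite{Boixo,Avron}.

\textbf{Lemma 1.} \emph{For a matched pair on a fixed space $\mathcal H$,}
\begin{equation}
J_m(\mathcal H)=J_\infty-\frac{D(\mathcal H)^2}{m+1}+O(m^{-3/2}).\label{zeno}
\end{equation}

\emph{Proof.} The constants below depend only on the spectra and on $N$. Let $\delta$ be the distance between two flags $x,y$, and put $\mathcal L(x,y)=J_\infty-\Tr\rho_x\theta_y$. Writing $\rho_x$ and $\theta_y$ as positive combinations of their nested projectors $P_1+\dots+P_a$ shows that $\mathcal L>0$ for $x\ne y$. A nearby flag $y$ is obtained from $x$ by a rotation $e^X$ with $X$ block off-diagonal. Expanding in $X$ gives $\mathcal L=\frac12\Tr([X,\rho_x][X,\theta_x])+O(\|X\|^3)$. By compactness there is $\kappa>0$ such that, for all $x,y$,
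\begin{equation}
\mathcal L=\delta^2+O(\delta^3),\qquad\mathcal L\ge\kappa\delta^2.\label{loss}
\end{equation}
Say that $\mathcal M$ is adapted to $x$ if each of its basis vectors lies in a block of $x$. Such a measurement removes the first-order terms $[X,\rho_x]$ and $[X,\theta_x]$, so
\begin{equation}
\|\mathcal M\rho_y-\rho_x\|+\|\mathcal M\theta_y-\theta_x\|=O(\delta^2).\label{second}
\end{equation}

Consider a sequence with objective $J$, in which $\mathcal M_k$ is adapted to $x_k$. Let $x_0$ and $x_{m+1}$ be the flags of $\rho$ and $\theta$, and let $\delta_k$ be the distance from $x_{k-1}$ to $x_k$. Write $\rho_k=\mathcal M_k\cdots\mathcal M_1\rho$ and $\Delta_k=\rho_k-\rho_{x_k}$. Set $j_0=J_\infty$ and $j_k=\Tr\rho_{k-1}\theta_{x_k}$. Then $j_{m+1}=J$, and $j_k=\Tr\rho_k\theta_{x_k}$ for $k\le m$. Measurements contract the norm, $\Delta_0=0$, and $\Delta_k$ is diagonal in the $k$th basis. Hence Eq.~\eqref{second} gives
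\begin{equation}
\|\Delta_k\|=O\Bigl(\sum_{i\le k}\delta_i^2\Bigr),\qquad
j_{k-1}-j_k=\mathcal L(x_{k-1},x_k)+O\bigl(\|\Delta_{k-1}\|\delta_k^2\bigr).\label{step}
\end{equation}
Equally spaced flags on a shortest geodesic thus yield $J_\infty-J=D^2/(m+1)+O(m^{-2})$.

Conversely, take an optimal sequence, so that $J_\infty-J=O(1/m)$. Form $x_k$ by grouping the $k$th basis in order of decreasing population in $\rho_k$. The rearrangement inequality for traces gives $j_{k-1}=\max_y\Tr\rho_{k-1}\theta_y\ge j_k$. Therefore $J_\infty-j_k=O(1/m)$ uniformly in $k$.

By Eqs.~\eqref{loss} and \eqref{step}, there is $\kappa_0>0$ such that $\|\Delta_{k-1}\|\le\kappa_0$ implies $j_{k-1}-j_k\ge\kappa\delta_k^2/2$. If $\|\Delta_i\|\le\kappa_0$ for all $i<k$, then $\sum_{i\le k}\delta_i^2=O(1/m)$, and hence $\|\Delta_k\|=O(1/m)\le\kappa_0$ for large $m$. By induction these bounds hold at every step. In particular $\delta_k=O(m^{-1/2})$, so
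\[
J_\infty-J=\bigl(1+O(m^{-1/2})\bigr)\sum_{k=1}^{m+1}\delta_k^2 .
\]
The triangle and Cauchy--Schwarz inequalities give $\sum_k\delta_k^2\ge D^2/(m+1)$. $\square$

Let $c\circ X$ be the matrix with blocks $c_{ab}X_{ab}$. The geodesics of the invariant metric \eqref{metric} obey the Euler--Arnold equation~\cite{Arnold}
\begin{equation}
\frac{d}{dt}(c\circ X)=[c\circ X,X],\qquad\text{that is,}\qquad C=U(c\circ X)U^\dagger\ \text{is constant}.\label{euler}
\end{equation}
Since $C=[\dot\theta_x,\rho_x]$, this is the continuous form of the chain of equalities in~\cite{Wang2011}. Any anti-Hermitian $C$ with vanishing diagonal blocks defines a geodesic. The next lemma certifies that it is a global minimizer when $C$ is small.

\textbf{Lemma 2.} \emph{Let $U_*$ satisfy Eq.~\eqref{euler} on $[0,1]$, and let $c_{\min}=\min_{a<b}c_{ab}$. Every path $U$ between the same two flags satisfies}
\begin{equation}
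\mathcal E(U)-\mathcal E(U_*)\ge\tfrac12\bigl(c_{\min}-\|C\|\bigr)\int_0^1\|X-X_*\|_2^2\,dt.
\end{equation}

\emph{Proof.} Put $\Xi=U_*(X-X_*)U_*^\dagger$. Since $\mathcal E=\frac12\int\langle X,c\circ X\rangle dt$,
\[
\mathcal E(U)-\mathcal E(U_*)\ge\frac{c_{\min}}2\int\|\Xi\|_2^2\,dt+\int\langle C,\Xi\rangle\,dt .
\]
The unitary $W=UU_*^\dagger$ solves $\dot W=W\Xi$ with $W(0)=I$. With respect to the final flag, $W(1)$ is block diagonal and $C$ is block off-diagonal. Thus $\langle C,W(1)-I\rangle=0$, which means $\int\langle C,\Xi\rangle dt=-\int\langle C,(W-I)\Xi\rangle dt$. As $\|W(t)-I\|_2\le\int_0^t\|\Xi\|_2$, the modulus of this integral is at most
$\frac12\|C\|\bigl(\int\|\Xi\|_2\bigr)^2\le\frac12\|C\|\int\|\Xi\|_2^2$. $\square$

\section{effective subspace for optimal mixed state transfer}

This section gives two positive results. The first needs no assumption on the states.

\textbf{Theorem 1.} \emph{For arbitrary $\rho$ and $\theta$, Eq.~\eqref{conj} holds when $m=1$.}

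\emph{Proof.} By continuity we may assume that both states are positive definite on $S$. Take an optimal basis of $\mathcal H$, and let $p_i$ and $q_i$ be the diagonal entries of $\rho$ and $\theta$ in it. Then $J=\sum_ip_iq_i$.

Suppose $(p_i-p_j)(q_i-q_j)<0$. Replace $u_i,u_j$ by $(u_i\pm e^{i\chi}u_j)/\sqrt2$, with $\chi$ chosen to equalize the two entries of $\rho$. Their contribution rises to $(p_i+p_j)(q_i+q_j)/2$, which contradicts optimality. We can therefore order the basis so that both $p$ and $q$ are nonincreasing.

Let $E_k$ project on the first $k$ basis vectors, and let $Q=I-S$. Rotate the basis by $e^{tX}$, where $X_{ij}=\operatorname{sgn}(j-i)Q_{ij}$. At $t=0$ we have $\dot E_k=-(I-E_k)QE_k-E_kQ(I-E_k)$. Since $\rho Q=0$, this gives $\Tr\rho\dot E_k=2\|\rho^{1/2}E_kQ\|_2^2$, and likewise for $\theta$. Summation by parts yields
\[
0=\dot J=2\sum_{k<N}\Bigl[(q_k-q_{k+1})\|\rho^{1/2}E_kQ\|_2^2+(p_k-p_{k+1})\|\theta^{1/2}E_kQ\|_2^2\Bigr].
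\]
All terms are nonnegative. Hence $E_k$ commutes with $S$ whenever $(p_k,q_k)\neq(p_{k+1},q_{k+1})$.

It follows that the projector $P$ on each maximal run of equal pairs $(p_i,q_i)$ commutes with $S$. This run contributes $\Tr(P\rho)\Tr(P\theta)/\operatorname{rank}P$ to $J$. If $PS\ne0$, choose a basis of $PS$ in which $\rho$ has constant diagonal, such as the Fourier transform of an eigenbasis of its compression. That basis contributes $\Tr(P\rho)\Tr(P\theta)/\operatorname{rank}(PS)$, which is no smaller. Together these bases form a basis of $S$ that attains $J$. $\square$

For many measurements, the relevant quantity is the intersection of the supports.

\textbf{Theorem 2.} \emph{Let $(\rho,\theta)$ be matched, and let $\nu=\dim(\supp\rho\cap\supp\theta)$. For every fixed $l\ge\nu$,}
\[
D(S\oplus\CC^l)=D(S\oplus\CC^\nu),\qquad J_m(S\oplus\CC^l)=J_m(S\oplus\CC^\nu)+O(m^{-3/2}).
\]

\emph{Proof.} Take a shortest geodesic in $S\oplus\CC^l$. Its matrix $C$ is block off-diagonal with respect to both end flags. It therefore maps $\ker\rho$ into $\supp\rho$ and $\ker\theta$ into $\supp\theta$. So $C$ maps $S^\perp$ into the intersection of the supports, and $\mathcal K=S^\perp\cap\ker C$ has codimension at most $\nu$ in $S^\perp$.

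For $v\in\mathcal K$, let $\phi=U^\dagger v$ have blocks $\phi_1,\dots,\phi_s$. Then $\dot\phi=-X\phi$ and $(c\circ X)\phi=0$. Using the second equation to eliminate $X_{as}\phi_s$ from the first, we get
\[
\dot\phi_a=\sum_{b<s}\Bigl(\frac{c_{ab}}{c_{as}}-1\Bigr)X_{ab}\phi_b,\qquad a<s .
\]
These blocks vanish at $t=0$, and hence at all times. Thus $\mathcal K$ stays in the last block of the flag, and the geodesic is a path of flags in $\mathcal K^\perp$. This space contains $S$ and has dimension at most $\dim S+\nu$, which gives the equality of distances. Lemma~1 gives the second statement. $\square$

To summarize, two matched states of rank $r$ never need more than $\dim S+\nu=2r$ levels at order $1/m$. If their supports meet only in zero, as those of distinct pure states do, then $S$ is an effective subspace at this order.

\section{breakdown for general mixed states}

We now show that the empty levels allowed by Theorem~2 can really be needed.

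\textbf{Theorem 3.} \emph{For every $L\ge1$ there are a dimension $d$, density matrices $\rho,\theta$ on $\CC^d$, and constants $\kappa>0$ and $m_0$ such that}
\begin{equation}
J_m(\CC^{d+l})\ge J_m(\CC^{d+l-1})+\frac{\kappa}{m}\qquad(1\le l\le L,\ m\ge m_0).\label{main}
\end{equation}
\emph{In particular, Eq.~\eqref{conj} is false.}

The proof goes through an auxiliary problem with a potential. Fix a space $\mathcal B$ and a type of flag in it, with eigenvalues as in Sec.~II. In $\mathcal B_l=\mathcal B\oplus\CC^l$, the added levels join the last block. Let $G(t)\ge0$, $0\le t\le T$, be a piecewise constant operator supported on $\mathcal B$. Define
\begin{equation}
\mathcal A(x)=\int_0^T\bigl(|\dot x|^2-\Tr G\rho_x\bigr)dt,\qquad V_l=\inf_x\mathcal A(x),\label{action}
\end{equation}
where $x$ runs over all paths of flags in $\mathcal B_l$, with free endpoints. Lemma~3 finds a potential for which empty levels help. Lemma~4 then produces that potential from additional occupied levels.

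\textbf{Lemma 3.} \emph{For every $L\ge1$, the data in Eq.~\eqref{action} can be chosen so that $V_0>V_1>\dots>V_L$.}

The idea is to confine a heavy subspace $E$ near a fixed position, and to force a light subspace $F\supset E$ through a list of turns. Tilting $E$ inside $\mathcal B$ shortens only a few of these turns. Tilting it into empty levels shortens all of them at once.

\emph{Proof.} (a) We begin with a finite-dimensional minimization. Let $\mathcal U\subset\CC^L$ consist of the $L^2$ unit vectors $e_a$, $(e_a+e_b)/\sqrt2$ and $(e_a+ie_b)/\sqrt2$, with $a<b$. A Hermitian matrix $K$ is determined by the numbers $\tau_u=\langle u|K|u\rangle$, $u\in\mathcal U$. Define
\[
\alpha(\tau)=\arccos^2\frac{\tau}{1+\tau},\qquad
\Psi(K)=\sum_{u\in\mathcal U}\bigl[\tau_u+\alpha(\tau_u)\bigr],\qquad
w_l=\min_{K\ge0,\ \operatorname{rank}K\le l}\Psi(K).
\]
The minima exist because $\Psi(K)\ge\Tr K$. We claim that
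\begin{equation}
w_0>w_1>\dots>w_L.\label{chain}
\end{equation}
The function $\arccos^2$ is convex and strictly decreasing on $[0,1]$, and $\tau/(1+\tau)$ is strictly concave. So $\tau+\alpha(\tau)$ is strictly convex. Its derivative at zero is $1-\pi<0$, so its minimum lies at some $\tau_*>0$. Thus $\Psi$ is convex, and its only minimizer among positive semidefinite matrices is $\tau_*I$.

Suppose $w_l=w_{l+1}$ with $l<L$. A minimizer $K$ of rank at most $l$ then cannot be improved by rescaling, or by adding a positive matrix of rank one. Hence $\Tr(K\nabla\Psi(K))=0$ and $\nabla\Psi(K)\ge0$. By convexity $K$ is the global minimizer $\tau_*I$, which contradicts its rank. This proves Eq.~\eqref{chain}. (The last step is a familiar argument in low-rank semidefinite programming~\cite{Burer}.) Fix $R>0$ with $R^2(w_0+1)\le1/2$.

(b) Next we define the flags and the potential. For an integer $n\ge1$, let
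\[
\mathcal B=\CC^L\oplus\bigoplus_{j=1}^{nL^2}\mathcal X_j,\qquad d_0=\dim\mathcal B=L+2nL^2,
\]
where $\mathcal X_j$ has an orthonormal basis $\xi_j,\xi_j'$. Choose $u_j\in\mathcal U$ so that each element of $\mathcal U$ occurs $n$ times, and put
\[
A_j=\CC(u_j+R\xi_j)\oplus\bigoplus_{i\ne j}\mathcal X_i,\qquad
A_j'=\CC(u_j+R\xi_j')\oplus\bigoplus_{i\ne j}\mathcal X_i .
\]
A flag is a pair $E\subset F$ of dimensions $L$ and $d_0-1$. For a parameter $\Gamma>0$, take
\[
\rho_x=F+\Gamma^{-1}E,\qquad\theta_x=F+\Gamma^2E .
\]
The weights are $c_{12}=\Gamma$, $c_{23}=1$ and $c_{13}\ge1+\Gamma$. Writing $|\dot F|^2=\frac12\Tr\dot F^2$, and likewise for $E$, we have $|\dot x|^2\ge\Gamma|\dot E|^2+|\dot F|^2$, with equality when $\dot E=0$. The squared distance for the metric $|\dot F|^2$ is the sum of the squared principal angles.

Set $G=\Gamma G_0$, where $G_0$ is constant on windows of unit length and vanishes in the gaps between them. In the first window, $G_0=R^{-2}\sum_{u\in\mathcal U}|u\rangle\langle u|$. For each $j$ in turn, there follow a long gap of length $n^2$, a window with $G_0=\gamma A_j$, a short gap of length $n$, and a window with $G_0=\gamma A_j'$. Choose $\gamma>0$ so that the windows after the first contribute $1/n$ in total to $\int\Tr G_0\,dt$.

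Apart from an additive constant independent of $l$, the action is
\[
\int\bigl[|\dot x|^2+\Gamma\Tr G_0(I-F)+\Tr G_0(I-E)\bigr]dt .
\]
As $\Gamma\to\infty$, its infimum tends to
\begin{equation}
\widetilde V_l=\inf\Bigl\{\int\bigl[|\dot F|^2+\Tr G_0(I-E)\bigr]dt:\ E\text{ constant},\ F(t)\supseteq E+\supp G_0(t)\Bigr\}.\label{hard}
\end{equation}
Indeed, each path in Eq.~\eqref{hard} has the displayed value for every $\Gamma$. Conversely, paths of bounded action have a subsequence that converges uniformly, with weakly convergent velocities. The limit obeys the constraints in Eq.~\eqref{hard}, and $\int|\dot F|^2dt$ is lower semicontinuous. By Eq.~\eqref{chain}, it now suffices to show that $\widetilde V_l\to w_l$ as $n\to\infty$ for $0\le l\le L$, and then to choose first $n$ and then $\Gamma$ large.

(c) For the upper bound, let $E$ be the graph of a linear map $f:\CC^L\to\CC^l$. The compression of $I-E$ to $\CC^L$ is
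\begin{equation}
R^2K=I-(I+f^\dagger f)^{-1}.\label{K}
\end{equation}
Every $K\ge0$ with rank at most $l$ and $R^2\|K\|<1$ arises in this way. This includes a minimizer for $w_l$, since its trace is at most $w_0$.

Put $\psi_j=(I-E)u_j$, which has squared norm $R^2\tau_{u_j}$. The spaces $E+A_j$ and $E+A_j'$ both have dimension $d_0-1$. They are obtained from $E\oplus\bigoplus_{i\ne j}\mathcal X_i$ by adjoining $\psi_j+R\xi_j$ and $\psi_j+R\xi_j'$, respectively. They thus have one nonzero principal angle, with cosine $\tau_{u_j}/(1+\tau_{u_j})$, and their squared distance is $\alpha(\tau_{u_j})$.

Keep $F$ at rest in the windows, and move it along shortest geodesics among the subspaces containing $E$ in the gaps. The first window can be accommodated because $d_0-1\ge2L$. It contributes $\sum_u\tau_u$, and the other windows contribute at most $1/n$. The short gaps contribute $\sum_u\alpha(\tau_u)$. Since $F$ has codimension at most $L+1$, each of the $nL^2$ long gaps contributes at most $(L+1)\pi^2/(4n^2)$. Hence $\widetilde V_l\le w_l+O(1/n)$.

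(d) For the lower bound, take any path in Eq.~\eqref{hard} of value at most $w_0+1$. The first window and the choice of $R$ show that the compression of $I-E$ to $\CC^L$ has trace at most $1/2$. So $E$ is the graph of a map
\[
(g,f):\CC^L\to\Bigl(\bigoplus_j\mathcal X_j\Bigr)\oplus\CC^l,\qquad g^\dagger g+f^\dagger f\le I .
\]
Define $K$ from $f$ alone by Eq.~\eqref{K}, so that $\operatorname{rank}K\le l$. Since $(I+g^\dagger g+f^\dagger f)^{-1}\le(I+f^\dagger f)^{-1}$, the first window contributes at least $\sum_u\tau_u$.

Let $g_j$ be the component of $g$ in $\mathcal X_j$. Modulo their common subspace $\bigoplus_{i\ne j}\mathcal X_i$, the spaces $E+A_j$ and $E+A_j'$ depend only on $u_j$, $f$ and $g_j$, and lie in a space whose dimension does not depend on $n$. For $g_j=0$ they were computed in (c). Fix $\beta>0$. By compactness of $\{\|f\|\le1\}$, there is $\beta'>0$, independent of $n$, with the following property. If $\|g_j\|_2\le\beta'$, both spaces have dimension $d_0-1$ and their squared distance is at least $\alpha(\tau_{u_j})-\beta$.

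For such $j$, the two spaces must equal $F$ at the ends of the $j$th short gap. That gap then costs at least $(\alpha(\tau_{u_j})-\beta)/n$. Since $\sum_j\|g_j\|_2^2\le L$, at most $L/\beta'^2$ indices are exceptional. The value of the path is therefore at least
\[
\Psi(K)-L^2\beta-\frac{\pi^2L}{4\beta'^2n}.
\]
Letting $n\to\infty$ and then $\beta\to0$ gives $\liminf\widetilde V_l\ge w_l$. $\square$

It remains to remove the potential. We add highly populated levels whose optimal motion is rigid and acts as a clock. Their small leakage into $\mathcal B$ reproduces $G(t)$.

\textbf{Lemma 4.} \emph{If $V_0>\dots>V_L$ in Eq.~\eqref{action}, then there is a matched pair on some $\CC^d$ with $D(\CC^d)>D(\CC^{d+1})>\dots>D(\CC^{d+L})$.}

\emph{Proof.} (a) Fix a flag $x^0$ in $\mathcal B$. Let $V_l^0$ be the infimum of $\mathcal A$ over paths in $\mathcal B_l$ that start and end at $x^0$. Extending $G$ by zero for a time $T'$ at both ends leaves $V_l$ unchanged, and makes $V_l^0\le V_l+O(1/T')$. For the new total duration $T$, replacing $G(t)$ by $T^2G(Tt)$ moves the problem to $[0,1]$ and multiplies all values by $T$. We may thus assume that $T=1$ and
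\begin{equation}
V_l^0<V_{l-1}\qquad(1\le l\le L).\label{gap}
\end{equation}
These inequalities survive any sufficiently small change of $\mathcal A$ that is uniform over all paths.

(b) Let $\mathcal T=\CC^h\otimes\mathcal B$, with $h\ge2$ blocks $|a\rangle\otimes\mathcal B$. For $0<\eta<1$, let $\rho_{\mathcal T}$ and $\theta_{\mathcal T}$ have on block $a$ the eigenvalues
\[
h-a+\eta\qquad\text{and}\qquad1+\eta^2(h-a).
\]
Consider first the coarse flags in $\mathcal T\oplus\mathcal B_l$, for which all of $\mathcal B_l$ is one block with eigenvalues zero. Denote their energy by $\mathcal E_c$. The weight between clock blocks $a,b$ is $\eta^2(a-b)^2$, and that between a clock block and $\mathcal B_l$ is at least $\eta$. So $c_{\min}=\eta^2$. Put
\[
\Omega=\frac14\sum_{a<h}\bigl(|a\rangle\langle a+1|-|a+1\rangle\langle a|\bigr)\otimes I,\qquad\|\Omega\|\le\frac12 .
\]
For a linear map $Z:\mathcal B\to\mathcal T$ and a small $\sigma\geq0$, let $U_\sigma$ be the coarse geodesic with
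\begin{equation}
C=\begin{pmatrix}\eta^2\Omega&\sigma\eta Z\\-\sigma\eta Z^\dagger&0\end{pmatrix}.\label{C}
\end{equation}
It acts trivially on $\CC^l$, and neither it nor its energy depends on $l$. It is smooth in $\sigma$, with $U_0=e^{t\Omega}\oplus I$.

Let $Y_\sigma$ be the block of its velocity $X_\sigma$ that maps $\mathcal B_l$ to $\mathcal T$. The same block of $c\circ X_\sigma$ is $\rho_{\mathcal T}\theta_{\mathcal T}Y_\sigma$. Linearizing Eq.~\eqref{euler} gives $Y_\sigma=\sigma y+O(\sigma^2)$, uniformly in $t$, where
\[
y=\eta(\rho_{\mathcal T}\theta_{\mathcal T})^{-1}\zeta,\qquad
\dot\zeta=-\Omega\zeta+\eta^2\Omega(\rho_{\mathcal T}\theta_{\mathcal T})^{-1}\zeta,\qquad\zeta(0)=Z .
\]
As $\eta\to0$, we have $\eta(\rho_{\mathcal T}\theta_{\mathcal T})^{-1}\to|h\rangle\langle h|\otimes I$ and $\zeta\to e^{-t\Omega}Z$. Consequently, uniformly in $t$,
\begin{equation}
G_1:=y^\dagger\theta_{\mathcal T}y\to z^\dagger z,\qquad
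G_2:=y^\dagger\rho_{\mathcal T}y\to0,\qquad
z(t)=(\langle h|\otimes I)e^{-t\Omega}Z .\label{limit}
\end{equation}

The tridiagonal factor of $\Omega$ has the simple eigenvalues $i\omega_j$, where $\omega_j=\frac12\cos\frac{\pi j}{h+1}$ for $1\le j\le h$. Each of its eigenvectors has a nonzero last component. By choosing $Z$ we can therefore make $z(t)=\sum_jZ_je^{-i\omega_jt}$ with arbitrary matrices $Z_j$ on $\mathcal B$.

The exponentials $e^{-i\omega t}$ with $|\omega|\le1/2$ span a dense subspace of $L^2[0,1]$. Indeed, a function orthogonal to all of them has an entire Fourier transform that vanishes on an interval. Every such $\omega$ is a limit of frequencies $\omega_j$ as $h\to\infty$. So $h$ and $Z$ can be chosen to make $z$ arbitrarily close to $G^{1/2}$ in $L^2$, and hence $z^\dagger z$ arbitrarily close to $G$ in $L^1$. Taking $\eta$ small afterwards, Eq.~\eqref{limit} makes
\[
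\mathcal A'(x)=\int_0^1\bigl(|\dot x|^2-\Tr G_1\rho_x-\Tr G_2\theta_x\bigr)dt
\]
uniformly as close to $\mathcal A$ as we wish. Fix $h,Z,\eta$ so that the corresponding infima $V_l'$ and $V_l'^{\,0}$ still satisfy Eq.~\eqref{gap}.

(c) Put $\epsilon=\sigma^2$. On $\CC^d=\mathcal T\oplus\mathcal B$, define
\begin{equation}
\rho=\rho_{\mathcal T}\oplus\epsilon\rho_{x^0},\qquad
\theta=U_\sigma(1)\bigl(\theta_{\mathcal T}\oplus\epsilon\theta_{x^0}\bigr)U_\sigma(1)^\dagger .\label{states}
\end{equation}
For small $\sigma$, the eigenvalues from $\mathcal B$ lie below those from $\mathcal T$, and the pair is matched.

A path of its flags in $\CC^{d+l}$ is described by a coarse path $U(t)$, together with a path $x(t)$ of flags in $\mathcal B_l$ seen in the moving frame $U(t)$. Let $Y$ be the block of $X=U^\dagger\dot U$ from $\mathcal B_l$ to $\mathcal T$. Expanding the weights in Eq.~\eqref{metric} gives the exact identity
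\begin{equation}
\mathcal E=\mathcal E_c(U)+\epsilon^2\int|\dot x|^2dt-\epsilon\,\Phi_x(Y)+\epsilon^2\int\Tr(Y^\dagger Y\rho_x\theta_x)\,dt,\label{split}
\end{equation}
where
\[
\Phi_x(Y)=\int\Tr\bigl(Y^\dagger\theta_{\mathcal T}Y\rho_x+Y^\dagger\rho_{\mathcal T}Y\theta_x\bigr)dt .
\]
This is a nonnegative quadratic form in $Y$. It is at most $\kappa_1\int\|Y\|_2^2dt$, with $\kappa_1$ independent of $x$ and $\sigma$. Moreover,
\[
\Phi_x(Y_\sigma)=\epsilon\int\Tr(G_1\rho_x+G_2\theta_x)\,dt+O(\epsilon\sigma)
\]
uniformly in $x$.

Taking $U=U_\sigma$ and any loop $x$ at $x^0$ joins the flags of $\rho$ and $\theta$. By Eq.~\eqref{split}, this path has energy $\mathcal E_c(U_\sigma)+\epsilon^2[\mathcal A'(x)+O(\sigma)]$.

Conversely, every path joining these flags has a coarse part $U$ with the same end flags as $U_\sigma$. For small $\sigma$, Eq.~\eqref{C} gives $\|C\|\le3\eta^2/4$. Lemma~2 then yields
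\[
\mathcal E_c(U)\ge\mathcal E_c(U_\sigma)+\frac{\eta^2}{8}\int\|Y-Y_\sigma\|_2^2\,dt .
\]
The Cauchy--Schwarz inequality for $\Phi_x$ gives
\[
\Phi_x(Y)\le(1+\sigma)\Phi_x(Y_\sigma)+(1+\sigma^{-1})\kappa_1\int\|Y-Y_\sigma\|_2^2\,dt .
\]
For small $\sigma$ we have $\epsilon(1+\sigma^{-1})\kappa_1\le\eta^2/8$. The last term of Eq.~\eqref{split} is nonnegative, because $\rho_x$ and $\theta_x$ commute. Hence $\mathcal E\ge\mathcal E_c(U_\sigma)+\epsilon^2[\mathcal A'(x)-O(\sigma)]$, uniformly over all paths. Combining the two bounds,
\begin{equation}
V_l'-O(\sigma)\le\frac{D(\CC^{d+l})^2-\mathcal E_c(U_\sigma)}{\epsilon^2}\le V_l'^{\,0}+O(\sigma),\qquad0\le l\le L .
\end{equation}
Since $V_l'^{\,0}<V_{l-1}'$, a sufficiently small $\sigma>0$ makes the distances strictly decreasing in $l$. $\square$

\emph{Proof of Theorem 3.} Lemmas~3 and 4 give a fixed matched pair with $D(\CC^{d+l})<D(\CC^{d+l-1})$ for $1\le l\le L$. Normalizing the two states multiplies all squared distances by the same positive factor. Since $J_\infty$ does not depend on $l$, Lemma~1 gives
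\[
J_m(\CC^{d+l})-J_m(\CC^{d+l-1})=\frac{D(\CC^{d+l-1})^2-D(\CC^{d+l})^2}{m+1}+O(m^{-3/2}),
\]
and Eq.~\eqref{main} follows. Finally, $S\subseteq\CC^d$, so $J_m(S)\le J_m(\CC^d)<J_m(\CC^{d+1})$ for $m\ge m_0$. $\square$

\section{discussion and conclusion}

We have shown that the effective subspace for pure state transfer does not extend to general mixed states. Empty levels can lower the leading $1/m$ loss, and arbitrarily many of them can be required. The effect does not depend on exact degeneracies. For each fixed $m\ge m_0$, the quantities $J_m$ are continuous in the states. The strict gains therefore persist on an open set of pairs on $\CC^d$, which includes pairs of full rank with simple spectra.

The reduction remains exact for a single measurement. For matched states and many measurements, it holds at order $1/m$ once $\dim(\supp\rho\cap\supp\theta)$ empty levels are added.

The states in Eq.~\eqref{states} have high dimension and widely separated eigenvalues, which may explain why the effect was not seen numerically in~\cite{Source}. Our proof gives no explicit values for $d$, $m_0$ or $\kappa$. The smallest dimension and the smallest number of measurements at which an empty level helps remain to be found; by Theorem~1, the latter is at least two.

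\begin{thebibliography}{99}
\bibitem{Misra} B. Misra and E. C. G. Sudarshan, J. Math. Phys. \textbf{18}, 756 (1977).
\bibitem{Aharonov} Y. Aharonov and M. Vardi, Phys. Rev. D \textbf{21}, 2235 (1980).
\bibitem{Roy} A. P. Balachandran and S. M. Roy, Phys. Rev. Lett. \textbf{84}, 4019 (2000).
\bibitem{Pechen} A. Pechen, N. Il'in, F. Shuang, and H. Rabitz, Phys. Rev. A \textbf{74}, 052102 (2006).
\bibitem{Shuang} F. Shuang, M. Zhou, A. Pechen, R. Wu, O. M. Shir, and H. Rabitz, Phys. Rev. A \textbf{78}, 063422 (2008).
\bibitem{Wang2011} Y. Wang, R. Wu, X. Chen, Y. Ge, J. Shi, H. Rabitz, and F. Shuang, \emph{Quantum state transformation by optimal projective measurements}, J. Math. Chem. \textbf{49}, 507 (2011).
\bibitem{Lewalle} P. Lewalle, Y. Zhang, and K. B. Whaley, PRX Quantum \textbf{5}, 020366 (2024).
\bibitem{Zhang} Y. Zhang, A. Sarlette, P. Lewalle, T. Karmakar, T. Scharnhorst, and K. B. Whaley, Quantum \textbf{10}, 2167 (2026).
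\bibitem{Boixo} S. Boixo, E. Knill, and R. Somma, Quantum Inf. Comput. \textbf{9}, 833 (2009).
\bibitem{Avron} J. E. Avron, M. Fraas, G. M. Graf, and P. Grech, arXiv:1003.2172 (2010).
\bibitem{Venkataraman} K. Venkataraman, P. Martinez-Azcona, M. Ljubotina, A. Parra-Rodriguez, and P. Rabl, arXiv:2610.16854 (2026).
\bibitem{Source} Y. Wang, F. Gao, X. Tang, and F. Shuang, \emph{Effective subspace for pure state transfer induced by measurements}, arXiv:1509.05545 (2015).
\bibitem{Nielsen} M. A. Nielsen, \emph{A geometric approach to quantum circuit lower bounds}, arXiv:quant-ph/0502070 (2005).
\bibitem{Arnold} V. I. Arnold, Ann. Inst. Fourier \textbf{16}, 319 (1966).
\bibitem{Burer} S. Burer and R. D. C. Monteiro, Math. Program. \textbf{95}, 329 (2003).
\end{thebibliography}

\end{document}
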